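# Electing Committees in Two-Crossing Elections Without Ordering the Voters

Claude

*Autonomous unpublished manuscript*

## Abstract

Constantinescu and Wattenhofer proved that a winning Chamberlin--Courant committee can be computed in polynomial time in two-crossing elections, for arbitrary disutilities. We give a short, self-contained proof. First, we show that the optimal dissatisfaction obeys a single recurrence, valid in every election. We then observe that in a two-crossing election this recurrence visits only quadratically many sets of voters. The algorithm never computes a two-crossing order, and the proof needs no structure theory for optimal assignments. Finally, we show that if a voter order is computed after all, the same recurrence matches the original running time, and improves on it when voters outnumber candidates.

## 1 Introduction

Hard voting problems often become easy when the electorate is structured. A well-known example is the single-crossing domain, where the voters can be lined up so that each pair of candidates switches order at most once along the line. Constantinescu and Wattenhofer [2022] studied the *two-crossing* domain, which permits two switches per pair (Figure 1). It covers, for instance, electorates whose political spectrum is a circle.

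| $v_1$ | $v_3$ | $v_4$ | $v_6$ | $v_5$ | $v_2$ |
|:-:|:-:|:-:|:-:|:-:|:-:|
| 1 | 2 | 2 | 3 | 3 | 1 |
| 2 | 1 | 3 | 2 | 1 | 3 |
| 3 | 3 | 1 | 1 | 2 | 2 |

*Figure 1: Six voters, with their best candidates on top. The columns are in a two-crossing order, which differs from the input order $v_1,\dots,v_6$.*

Winner determination for the rule of Chamberlin and Courant [1983] is NP-hard in general [Procaccia et al., 2008; Lu and Boutilier, 2011]. It is polynomial for single-crossing profiles [Skowron et al., 2015; Constantinescu and Elkind, 2021], but already NP-hard for three-crossing ones [Misra et al., 2017]. The main result of Constantinescu and Wattenhofer [2022, Section 6] places the two-crossing case on the tractable side.

Their proof, the only one we are aware of, has five steps:

1. A reduction to the consecutive ones problem finds a two-crossing order.
2. An exchange argument gives an optimal assignment with no pattern $a\dots b\dots a\dots b$, a nested partition in the terminology of Boros and Hwang [1996].
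3. A partial order on the candidates of such an assignment provides a root candidate.
4. Splitting at all voters of the root gives an exponential recurrence, whose non-nested outputs are shown to be harmless.
5. A second table reduces the running time to polynomial.

**Our Contribution.** We replace these steps by one identity and a counting argument. The identity (Lemma 2) removes a single voter and splits the others into connected components, which are read directly from the ballots. It holds for all profiles. Two-crossingness is used only to count subproblems: the components are always intervals of an order that the algorithm does not need to know. This proves the theorem in full (Theorem 3), with no appeal to any outside result. As a separate refinement, Theorem 4 lowers the original bound of $O(nm^2+n^3mk^2)$ to $O(nm^2+n^2mk^2\min\{n,m\})$, for $n$ voters, $m$ candidates and committee size $k$.

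Several ingredients are borrowed. The circular view of the domain, and subproblems consisting of a voter interval, a budget and a distinguished candidate, come from Constantinescu and Wattenhofer [2022]. Comparing all voters with a fixed one is the device of Tucker [1971], which they use for recognition. Numbering the candidates by one voter's ranking, and restricting subproblems to a range of candidates, follows the single-crossing algorithms of Skowron et al. [2015] and Constantinescu and Elkind [2021]. Caching connected components is a standard technique in model counting [Bacchus et al., 2003]. Peters [2018] exploited single-peakedness without recognizing it, by means of integer programming.

## 2 Preliminaries

We write $[n]=\{1,\dots,n\}$. For a statement $X$, the bracket $[X]$ is $1$ if $X$ is true and $0$ if not. An *interval* of a linear order is a set of consecutive elements, possibly empty.

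A *profile* $\mathcal P$ gives each voter $v\in V=[n]$ a linear order $\succ_v$ on the candidates $C=[m]$. We rename the candidates so that voter $1$ ranks them $1\succ_1 2\succ_1\dots\succ_1 m$. For $d<e$, let
$$D(d,e)=\{u\in V: e\succ_u d\}$$
be the set of voters who disagree with voter $1$ about $d$ and $e$.

**The Chamberlin--Courant Rule.** An instance $(\mathcal P,\rho,k)$ consists of a profile, a committee size $k\in[m]$, and a function $\rho:V\times C\to\mathbb Q$ that is *consistent*: $\rho(v,c)\le\rho(v,c')$ whenever $c\succ_v c'$. An *assignment* on $S\subseteq V$ is a map $w:S\to C$, and its *dissatisfaction* is $\sum_{u\in S}\rho(u,w(u))$. The *optimal dissatisfaction* is the minimum over assignments on $V$ with $|w(V)|\le k$. The image of any minimizer is a *winning committee*.

Running times count an arithmetic operation as one step. Every dissatisfaction we compute is a sum of at most $n$ values of $\rho$, so the algorithms are also polynomial in the bit model.

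**Two-Crossing Preferences.** A profile is *two-crossing* if the voters can be listed so that, for each pair of candidates, the preference between the two switches at most twice along the list. The list is not part of the input. We need one fact about this domain.

**Lemma 1.** *If $\mathcal P$ is two-crossing, then $V$ has a linear order in which every set $D(d,e)$ is an interval.*

*Proof.* Close a two-crossing list into a cycle. Each pair gains at most one switch. The number of switches around a cycle is even, so it is still at most two. Hence each $D(d,e)$ is a possibly empty arc of the cycle. None of these arcs contains voter $1$, so they all become intervals when we read the cycle starting from voter $1$. ∎

## 3 The Chamberlin--Courant Rule

In this section we derive the recurrence, for an arbitrary profile, and then count its subproblems for a two-crossing one.

For a nonempty set $S\subseteq V$, an index $c\in\{0,\dots,m\}$ and an integer budget $t\ge0$, define
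$$f(S,c,t)=\min\Big\{\sum_{u\in S}\rho(u,w(u))\ :\ w:S\to C,\ \ \min w(S)\ge c,\ \ |w(S)\setminus\{c\}|\le t\Big\},$$
where $\min\varnothing=\infty$. In words, candidate $c$ is free, and at most $t$ later candidates may be added. Since $0$ is not a candidate, the optimal dissatisfaction is $f(V,0,k)$.

We will guess the smallest candidate $d$ in use, together with one voter $v\in S$ whom $d$ represents. Given $S$, $d$ and $v$, call a set $S\cap D(d,e)$ with $e>d$ a *link* if it does not contain $v$. Join two voters of $S\setminus\{v\}$ whenever some link contains both. The connected components of this graph are the *blocks*, and we denote their collection by $\mathcal B(S,d,v)$. Thus the blocks partition $S\setminus\{v\}$, and each nonempty link lies inside one block.

For example, take $S=V$, $d=1$ and $v=v_3$ in Figure 1. The only link is $D(1,3)=\{v_4,v_6,v_5\}$, and the blocks are $\{v_1\}$, $\{v_4,v_6,v_5\}$ and $\{v_2\}$.

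**Lemma 2.** *For every profile,*
$$f(S,c,t)=\min\Big\{\rho(v,d)+\sum_{K\in\mathcal B(S,d,v)}f(K,d,t_K)\Big\},\tag{1}$$
*where the minimum is over $v\in S$, $d\in C$ with $d\ge c$, and integers $t_K\ge0$ with $[d\ne c]+\sum_K t_K\le t$.*

*Proof.* ($\le$) Given $v$, $d$ and the budgets $t_K$, assign $v$ to $d$, and on each block $K$ use an assignment attaining $f(K,d,t_K)$. The combined assignment uses no candidate below $d$, and at most $\sum_K t_K$ candidates other than $d$. So it is feasible for $f(S,c,t)$.

($\ge$) We may assume that $f(S,c,t)$ is finite. Let $w$ attain it. Moving every voter to her favorite in $w(S)$ neither enlarges the image nor raises the dissatisfaction, so assume that every voter is assigned her favorite in $w(S)$. Let $d=\min w(S)$, and choose $v$ with $w(v)=d$.

Consider any other $e\in w(S)$. Voter $v$ prefers $d$ to $e$, so $S\cap D(d,e)$ is a link. All voters assigned to $e$ prefer $e$ to $d$, so they belong to this link. Hence $e$ is used in exactly one block.

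Setting $t_K=|w(K)\setminus\{d\}|$, we therefore get
$$[d\ne c]+\sum_K t_K=[d\neq c]+|w(S)|-1=|w(S)\setminus\{c\}|\le t.$$
The restriction of $w$ to $K$ is feasible for $f(K,d,t_K)$. So the dissatisfaction of $w$ is at least $\rho(v,d)+\sum_K f(K,d,t_K)$. ∎

The recurrence needs no separate base case. Blocks are smaller than $S$, and a one-voter set has no blocks. We can now prove the theorem of Constantinescu and Wattenhofer.

**Theorem 3.** *There is a polynomial-time algorithm that, for any instance $(\mathcal P,\rho,k)$ with $\mathcal P$ two-crossing, outputs the optimal dissatisfaction and a winning committee.*

*Proof.* Evaluate $f(V,0,k)$ recursively by (1), storing each value once it has been computed.

We claim that every voter set encountered is an interval in the order of Lemma 1. This is true of $V$. If $S$ is an interval, then so is every link, being an intersection of two intervals. A block is a single voter or a union of links connected through shared voters, so it is an interval too. Hence at most $n^2$ sets occur, and there are $O(n^2mk)$ subproblems.

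Each subproblem has at most $nm$ choices of $(v,d)$. For each choice, a graph search finds the blocks in polynomial time. The best budgets are then found in $O(nk^2)$ steps as for knapsack: take the blocks one at a time, and maintain for each $s\le k$ the least total value of the blocks so far with budgets summing to at most $s$.

The running time is therefore polynomial. Combining the minimizing choices as in the first half of Lemma 2 yields an optimal assignment, and its image is a winning committee. ∎

The same proof covers the egalitarian rule, which minimizes the largest dissatisfaction of a voter. Replace every sum of dissatisfactions by a maximum, while still adding budgets.

This completes the proof of the main result. The algorithm above is slower than the original one, and we next show that the recurrence is not the cause. Only here do we use an outside result. Given subsets of an $n$-element set, the algorithm of Booth and Lueker [1976] finds an order in which they are all intervals, whenever one exists. Its running time is linear in $n$ plus the number of subsets plus their total size.

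**Theorem 4.** *The outputs of Theorem 3 can be computed in time $O(nm^2+n^2mk^2\min\{n,m\})$.*

*Proof.* In time $O(nm^2)$, find an order as in Lemma 1 and record the last voter of each nonempty $D(d,e)$. For an interval $S$, we make two changes to (1).

First, Lemma 2 uses only that the blocks partition $S\setminus\{v\}$ and that no link meets two of them. Links are intervals avoiding $v$. So we may replace the blocks by the parts $L$ and $R$ of $S$ to the left and right of $v$, giving an empty part the value $0$.

Second, in the proof of Lemma 2 we may take $v$ to be the leftmost voter assigned to $d$. If $v$ is not first in $S$, then her left neighbor is assigned to some $e>d$. That neighbor is in $D(d,e)$ and $v$ is not, so the neighbor is the last voter of $D(d,e)$. Thus, for given $S$ and $d$, it suffices to try the first voter of $S$ and those voters of $S$ who directly follow a recorded endpoint for $d$. There are at most $\min\{n,m\}$ of them.

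Process the intervals $S$ by increasing length. For $d\in C$ and $0\le s\le k$, let $g(d,s)$ be the minimum of
$$\rho(v,d)+f(L,d,s')+f(R,d,s-s')$$
over these voters $v$ and over $0\le s'\le s$. Each such value takes $O(k\min\{n,m\})$ time. As $f$ is non-increasing in the budget, (1) becomes
$$f(S,c,t)=\min\Big\{g(c,t),\ \min_{d>c}g(d,t-1)\Big\},$$
with undefined terms read as $\infty$. Keeping running minima as $c$ decreases, we get each entry in constant time. There are $O(n^2mk)$ triples $(S,d,s)$, which gives the bound. A committee is recovered as before. ∎

## 4 Conclusions and Future Work

We derived the tractability of Chamberlin--Courant in two-crossing elections from a recurrence that is exact in all elections. The domain restriction serves only to bound the number of voter sets that the recursion can reach.

It would be interesting to identify other natural domains on which this number is polynomial, since the algorithm would apply to them unchanged. We also do not know whether the bound of Theorem 4 can be reached without computing an order, or how close one can get to the $O(nmk)$ bound for single-crossing profiles with a given order [Constantinescu and Elkind, 2021].

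## References

[Bacchus et al., 2003] F. Bacchus, S. Dalmao, and T. Pitassi. Algorithms and complexity results for #SAT and Bayesian inference. In *FOCS*, 2003.

[Booth and Lueker, 1976] K. S. Booth and G. S. Lueker. Testing for the consecutive ones property, interval graphs, and graph planarity using PQ-tree algorithms. *Journal of Computer and System Sciences*, 13(3):335–379, 1976.

[Boros and Hwang, 1996] E. Boros and F. K. Hwang. Optimality of nested partitions and its application to cluster analysis. *SIAM Journal on Optimization*, 6(4):1153–1162, 1996.

[Chamberlin and Courant, 1983] J. R. Chamberlin and P. N. Courant. Representative deliberations and representative decisions: Proportional representation and the Borda rule. *American Political Science Review*, 77(3):718–733, 1983.

[Constantinescu and Elkind, 2021] A. Constantinescu and E. Elkind. Proportional representation under single-crossing preferences revisited. In *AAAI*, 2021. arXiv:2010.08637.

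[Constantinescu and Wattenhofer, 2022] A. Constantinescu and R. Wattenhofer. Voting in two-crossing elections. In *IJCAI*, pages 208–214, 2022. Section numbers refer to arXiv:2205.00474.

[Lu and Boutilier, 2011] T. Lu and C. Boutilier. Budgeted social choice: From consensus to personalized decision making. In *IJCAI*, 2011.

[Misra et al., 2017] N. Misra, C. Sonar, and P. R. Vaidyanathan. On the complexity of Chamberlin-Courant on almost structured profiles. In *ADT*, 2017.

[Peters, 2018] D. Peters. Single-peakedness and total unimodularity: New polynomial-time algorithms for multi-winner elections. In *AAAI*, 2018. arXiv:1609.03537.

[Procaccia et al., 2008] A. D. Procaccia, J. S. Rosenschein, and A. Zohar. On the complexity of achieving proportional representation. *Social Choice and Welfare*, 30(3):353–362, 2008.

[Skowron et al., 2015] P. Skowron, L. Yu, P. Faliszewski, and E. Elkind. The complexity of fully proportional representation for single-crossing electorates. *Theoretical Computer Science*, 569:43–57, 2015.

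[Tucker, 1971] A. Tucker. Matrix characterizations of circular-arc graphs. *Pacific Journal of Mathematics*, 39(2):535–545, 1971.
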